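\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bA}{\mathbb A}
\newcommand{\bS}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\step}[1]{\smallskip\noindent\underline{\emph{Step #1.}}}

\begin{document}

\title{The optimal rate of vanishing viscosity\\ for degenerate Bellman equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
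\maketitle

\begin{abstract}
We prove that the vanishing viscosity approximation of a degenerate second-order Bellman equation converges uniformly at the rate $\e\log(1/\e)$, in place of the classical $\sqrt\e$, provided the Hamiltonian is uniformly convex in the directions where the diffusion degenerates. This rate was known for first-order equations. Here the diffusion matrix may be controlled, depend on the state and vanish. For semiconcave data we obtain the best constant, and we show that the error divided by $\e$ is exponentially integrable, so that the rate is $\e$ in every local $L^q$ norm with $q<\infty$. These results come from a log-Lipschitz estimate for the dependence of the solution on the diffusion matrix.
\end{abstract}

\section{Introduction}

We consider the Hamilton--Jacobi--Bellman equation
\begin{equation}\label{HJB}
\partial_tu+\sup_{a\in\bA}\Big\{H^a(t,x,Du)-\tr\big(A^a(t,x)D^2u\big)\Big\}=0\quad\text{on }(0,T)\times\R^d,\qquad u(0,\cdot)=g,
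\end{equation}
and ask how fast $u$ is approached by the solution $u^\e$ of the same problem with $\e\Delta u^\e$ on the right-hand side. The Hamiltonians $H^a$ are convex in the gradient, and the matrices $A^a=\sigma^a(\sigma^a)^\top$ may be singular. Up to a reversal of time, $u$ is the value function of a stochastic control problem in which both the drift and the volatility are controlled (see \cite{Kr80}), and $u^\e-u$ is the effect on this value of a small additional noise.

For Lipschitz data the classical answer is $|u^\e-u|\le C\sqrt\e$. It goes back to Fleming \cite{Fl} and to Crandall and Lions \cite{CL} for first-order equations. For degenerate second-order equations it follows from the continuous dependence estimates of Cockburn, Gripenberg and Londen \cite{CGL} and of Jakobsen and Karlsen \cite{JK}. We refer to Cecchin and Goffi \cite{CeG} for nonconvex equations, H\"older data and nonlinear viscosities. When $u$ is semiconcave, the comparison principle gives the one-sided bound $u^\e-u\le C\e$. The other side is the difficult one, because of the concave kinks of $u$.

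For first-order equations with a uniformly convex Hamiltonian, the square root turned out not to be optimal. Lin and Tadmor \cite{LT} obtained the rate $\e$ in $L^1$. In the uniform norm, the rate $\e\log(1/\e)$ was found by Qian, Sprekeler, Tran and Yu \cite{QSTY} for the quadratic Hamiltonian in dimension one, and it was established in every dimension by Chaintron and Daudin \cite{CD1,CD2} and by Cirant and Goffi \cite{CiG}. The latter works rely on integral estimates for the adjoint of the linearized equation, in the spirit of Evans \cite{Ev}. In particular, \cite{CD1,CD2} use the entropy of its solution.

To our knowledge, it has remained open whether $\sqrt\e$ can be improved for degenerate equations in which the diffusion is controlled. There is a clear obstacle to the entropy argument. The diffusion matrix of the linearized equation now depends on $D^2u^\e$ through the optimal control, the entropy balance contains derivatives of this matrix, and no bound uniform in $\e$ is available for them.

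We show that the improvement does hold, under the condition
\begin{equation}\label{nd}
D^2_{pp}H^a+\Lambda A^a\ge\theta I\qquad\text{for some }\Lambda\ge1,\ \theta>0 .
\end{equation}
In words, every direction is reached either by the noise or by a drift which can be adjusted at a quadratic cost. The condition is satisfied by uniformly convex Hamiltonians, with no ellipticity requirement on $A^a$. We prove that $|u^\e-u|\le C\e\log(1/\e)$ for Lipschitz $g$, and that for semiconcave $g$
\[
-\frac d\theta\,\e\log\frac1\e-C\e\ \le\ u^\e-u\ \le\ C\e,
\qquad
\int_U\exp\Big(\frac{\theta|u^\e-u|(t,x)}{\e}\Big)dx\le C
\]
for every unit cube $U$ (Theorem~\ref{thm:vv}). The constant $d/\theta$ is the best possible. The Laplacian can be replaced by a nonlinear, nonconvex viscosity. More generally, a perturbation of size $\delta$ of the matrices $A^a$ changes the solution by at most $C\delta\log(1/\delta)$ (Theorem~\ref{thm:dep}), whereas the estimates of \cite{JK}, which involve the square roots $\sigma^a$, give $C\sqrt\delta$ at best for a general perturbation.

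The proof does not use the adjoint equation. We first randomize the choice of the control by an entropy penalty, a known way of smoothing Bellman equations (see \cite{RZ}). If $\cL$ denotes the linearized operator, we then show that
\begin{equation}\label{idea}
\cL\Big(\log\det\big(\kappa I-D^2u\big)-|Du|^2\Big)\ \ge\ \theta\tr\big(\kappa I-D^2u\big)-C\kappa ,
\end{equation}
where $\kappa$ is a semiconcavity constant. For first-order equations, the corresponding computation is the classical one for the Jacobian determinant along a Riccati flow (see \cite[Chapter~14]{Vi}). Here third derivatives of $u$ appear, and the point is that they combine into a square with the favorable sign. By \eqref{idea}, the derivative of $u$ with respect to the diffusion matrix is bounded by the logarithm of a Monge--Amp\`ere density. The integral of this density is the volume of a gradient image, and hence is bounded.

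Section~\ref{sec:not} fixes the notations. Section~\ref{sec:eq} states the assumptions and introduces the randomized equation. Inequality \eqref{idea} is proved in Section~\ref{sec:hess}. We apply it to the dependence on the diffusion matrix in Section~\ref{sec:dep} and to the vanishing viscosity in Section~\ref{sec:vv}. Section~\ref{sec:opt} shows that the rate is optimal, and that it fails without \eqref{nd} and for Isaacs equations. An approximation argument is left to the Appendix.

\section{Notations}\label{sec:not}

\paragraph{Matrices.}
We write $\bS^d$ for the symmetric $d\times d$ matrices, $|\cdot|$ for the Euclidean norm of vectors, matrices and tensors, and $\|\cdot\|$ for the operator norm. The positive and negative parts of $X\in\bS^d$ are $X^+$ and $X^-$. Thus
\begin{equation}\label{pm}
\tr X^\pm=\sup_{0\le E\le I}\pm\tr(EX),\qquad |\tr(YX)|\le\|Y\|\,(\tr X^++\tr X^-).
\end{equation}

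\paragraph{Functions.}
The symbols $D$ and $D^2$ without subscript denote derivatives in $x$. For a nonsmooth $\varphi$, the inequality $D^2\varphi\le cI$ means that $\varphi-c|x|^2/2$ is concave. A unit cube is a translate of $[0,1]^d$. We set
\[
G^a(t,x,p,X)=H^a(t,x,p)-\tr\big(A^a(t,x)X\big),\qquad G=\sup_{a\in\bA}G^a .
\]

\paragraph{Constants.}
The letter $C$ stands for constants which depend only on $d$, $T$ and the constants $K,\Lambda,\theta,(K_r)$ of Assumption~\ref{ass} below. Their value may change from line to line. They never depend on $\bA$ or on the parameters $\e,\delta,\eta,\lambda,\nu$ introduced later.

\section{The equation and its randomization}\label{sec:eq}

Let $\bA$ be a nonempty set. For $a\in\bA$, let $H^a\colon[0,T]\times\R^d\times\R^d\to\R$ and $\sigma^a\colon[0,T]\times\R^d\to\R^{d\times n}$, and put $A^a=\sigma^a(\sigma^a)^\top$.

\begin{assumption}\label{ass}
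There are constants $K,\Lambda\ge1$, $\theta>0$ and $(K_r)_{r>0}$ with the following properties, for all $a\in\bA$.
\begin{enumerate}[(i)]
\item The functions $\sigma^a(t,\cdot)$ and $H^a(t,\cdot,\cdot)$ are of class $C^2$, and
\begin{gather*}
|\sigma^a|,\ |D\sigma^a|,\ |D^2\sigma^a|,\ |H^a(t,x,0)|\le K,\qquad |D_xH^a|\le K(1+|p|),\\
|D_pH^a|+|D^2_{(x,p)}H^a|\le K_r\quad\text{for }|p|\le r .
\end{gather*}
\item The functions $\sigma^a$ and $H^a$ are continuous in $t$, uniformly with respect to $a$, $x$, and $p$ in bounded sets.
\item $D^2_{pp}H^a\ge0$ and $D^2_{pp}H^a+\Lambda A^a\ge\theta I$.
\item The function $g\colon\R^d\to\R$ is bounded and $K$-Lipschitz.
\end{enumerate}
\end{assumption}

To treat Lipschitz and semiconcave data together, we shall use the condition
\begin{equation}\label{Seta}
D^2g\le\frac K\eta\,I,\qquad\text{where }\eta\in(0,1].
\end{equation}

\begin{example}
For $\partial_tu+\frac12|Du|^2=\inf_a\{\tr(A^aD^2u)+b^a\cdot Du+f^a\}$, with $\sigma^a,b^a,f^a$ independent of $t$ and bounded in $C^2$, conditions (i)--(iii) hold with $\theta=1$. No ellipticity is needed.
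\end{example}

By a \emph{solution} of \eqref{HJB} we mean a bounded continuous viscosity solution on $[0,T)\times\R^d$ which is Lipschitz in $x$, uniformly in $t$. We use the following standard comparison principle. It is proved by doubling the space variable, see \cite[Example~3.6, Section~5.D and Theorem~8.3]{CIL}; the Lipschitz assumption keeps the gradients in a bounded set.

\begin{proposition}\label{prop:comp}
Let $H^a$ satisfy Assumption~\ref{ass}(i)--(ii). Let $\sigma^{a,b}$ be bounded, Lipschitz in $x$ and continuous in $t$, uniformly in $x$ and in the indices $a,b$. Let $v_1$ be a bounded upper semicontinuous subsolution and $v_2$ a bounded lower semicontinuous supersolution of
\[
\partial_tv+\sup_a\inf_b\big\{H^a(t,x,Dv)-\tr\big(\sigma^{a,b}(\sigma^{a,b})^\top D^2v\big)\big\}=0 .
\]
If one of them is Lipschitz in $x$, uniformly in $t$, and $v_1\le v_2$ at $t=0$, then $v_1\le v_2$ on $[0,T)\times\R^d$.
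\end{proposition}

In particular, \eqref{HJB} has at most one solution, and the map $g\mapsto u$ is nonexpansive in the uniform norm.

\begin{definition}
Data satisfying Assumption~\ref{ass} are \emph{regular} if $\bA$ is finite, the functions $H^a,\sigma^a,g$ are $C^\infty$ and periodic in $x$ with respect to a common lattice, and $A^a\ge\nu I$ for some $\nu>0$. For regular data and $\lambda>0$, the \emph{randomized equation} is
\begin{equation}\label{rand}
\partial_tu+\lambda\log\sum_{a\in\bA}\exp\big(G^a(t,x,Du,D^2u)/\lambda\big)=0,\qquad u(0,\cdot)=g .
\end{equation}
\end{definition}

The nonlinearity in \eqref{rand} is the maximum of $\sum_a\pi_a(G^a-\lambda\log\pi_a)$ over the probabilities $\pi$ on $\bA$. It lies between $G$ and $G+\lambda\log|\bA|$.

Given a smooth solution $u$ of \eqref{rand}, let $\pi(t,x)$ be the maximizing probability, so that $\pi_a$ is proportional to $\exp(G^a(t,x,Du,D^2u)/\lambda)$. We write $\av{f}=\sum_a\pi_af^a$, and we evaluate $H^a$ and its derivatives at $(t,x,Du)$. We set
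\[
S=D^2u,\qquad Q=\av{|S\sigma|^2},\qquad
\cL z=\partial_tz+\av{D_pH}\cdot Dz-\tr\big(\av{A}D^2z\big).
\]
We denote by $\sigma_j$ the $j$th column of $\sigma^a$ and by $B_j=D\sigma_j$ its Jacobian matrix. Both depend on $a$.

\begin{lemma}\label{lem:grad}
For regular data, \eqref{rand} has a unique periodic solution $u\in C^\infty([0,T]\times\R^d)$. There is $L\ge1$, depending only on $K$ and $T$, such that
\begin{equation}\label{grad}
|Du|\le L,\qquad \cL|Du|^2\le-Q+C .
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ be a smooth periodic solution. Differentiating \eqref{rand} in $x_k$ gives
\[
\cL\,\partial_ku=\Big\langle-\partial_{x_k}H+2\sum_j\partial_k\sigma_j\cdot S\sigma_j\Big\rangle .
\]
With $C_0=4K^2+3K$, it follows that
\[
\cL|Du|^2\le2K|Du|(1+|Du|)+4K|Du|\sqrt Q-2Q\le-Q+C_0(1+|Du|^2).
\]
The maximum principle yields $|Du|^2\le L^2:=(1+K^2)e^{C_0T}$, and \eqref{grad} follows. The only property of $H^a$ used here is the bound on $D_xH^a$.

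For existence, replace $H^a(t,x,p)$ by $H^a(t,x,\chi(p))$, where $\chi$ is smooth and compactly supported, $|\chi(p)|\le|p|$, and $\chi(p)=p$ for $|p|\le L+1$. The equation becomes $\partial_tu+\mathcal G(t,x,Du,D^2u)=0$. The function $\mathcal G$ is smooth, periodic in $x$, and convex and uniformly elliptic in $X$. Moreover $\mathcal G(t,x,p,0)$ and $D_p\mathcal G$ are bounded, and $\partial_t\mathcal G$ and $D_x\mathcal G$ grow at most linearly in $X$. By the Evans--Krylov and Schauder theories, such an equation has a smooth periodic solution on $[0,T]\times\R^d$ for every smooth periodic initial datum (see \cite[Chapter~6]{Kr87} and \cite[Chapter~XIV]{Li}). The estimate above applies to this solution, which therefore solves \eqref{rand}. Uniqueness follows from the maximum principle.
\end{proof}

The next proposition reduces all our estimates to regular data. It is proved in the Appendix.

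\begin{proposition}\label{prop:approx}
Let $(H^a,\sigma^a,g)$ and $(H^a,\tilde\sigma^a,g)$ satisfy Assumption~\ref{ass}, with $\|A^a-\tilde A^a\|\le\delta$. Suppose that $g$ is smooth, has bounded derivatives of all orders and satisfies \eqref{Seta}. Then the two problems \eqref{HJB} have solutions $u$ and $\tilde u$. Moreover, there are regular data $(H_k^a,\sigma_k^a,g_k)$ and $(H_k^a,\tilde\sigma_k^a,g_k)$, indexed by finite sets $\bA_k$, and numbers $\lambda_k>0$, such that:
\begin{enumerate}[(i)]
\item they satisfy Assumption~\ref{ass} and \eqref{Seta} with the same $\theta,\Lambda,\eta$, and with $K,(K_r)$ replaced by constants which depend only on $d,K,(K_r)$;
\item $\|A^a_k-\tilde A^a_k\|\le\delta+2/k$;
\item the solutions of \eqref{rand} for these data converge to $u$ and $\tilde u$, locally uniformly on $[0,T)\times\R^d$.
\end{enumerate}
\end{proposition}

By mollifying $g$, we see that \eqref{HJB} has a solution for all data satisfying Assumption~\ref{ass}, and that this solution is $C$-Lipschitz in $x$.

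\section{Estimates on the Hessian}\label{sec:hess}

Throughout this section the data are regular and satisfy \eqref{Seta}, and $u$ is the solution of \eqref{rand}. For a smooth $\bS^d$-valued function $N$, we put $N_j=\sum_k(\sigma_j)_k\,\partial_kN$ and
\begin{equation}\label{defM}
\cM N=\cL N-2\sum_j\av{B_j^\top N_j+N_jB_j+B_j^\top NB_j},
\end{equation}
where $\cL$ acts on each entry. If $q$ is a scalar function and $e\in\R^d$ is a unit vector, then
\begin{equation}\label{Mq}
e\cdot\cM(qI)e=\cL q-\sum_j\av{4(\sigma_j\cdot Dq)(e\cdot B_je)+2q|B_je|^2}.
\end{equation}
We also write $P=\av{D^2_{pp}H}$, and $R$ for the matrix with entries $\av{\partial_{x_i}\partial_{p_k}H}$. Since $|Du|\le L$, we have $|P|+|R|\le C$. By Assumption~\ref{ass}(iii),
\begin{equation}\label{Pnd}
P\ge0,\qquad P+\Lambda\av A\ge\theta I .
\end{equation}

\begin{lemma}\label{lem:S}
We have $\cM S\le-SPS-RS-SR^\top+C(1+\sqrt Q)\,I$.
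\end{lemma}

\begin{proof}
Let $\Gamma^a(t,x)=G^a(t,x,Du,D^2u)$ and let $e$ be a unit vector. Differentiating \eqref{rand} twice in the direction $e$, we get
\[
\partial_t\partial_e^2u+\av{\partial_e^2\Gamma}=-\lambda^{-1}\Big(\av{(\partial_e\Gamma)^2}-\av{\partial_e\Gamma}^2\Big)\le0 .
\]
We expand $\partial_e^2\Gamma$ and obtain
\[
e\cdot(\cL S)e\le-Se\cdot PSe-2\,e\cdot RSe+\av{-e\cdot D^2_{xx}H\,e+2\tr(\partial_eA\,\partial_eS)+\tr(\partial_e^2A\,S)}.
\]
Now $A=\sum_j\sigma_j\sigma_j^\top$ and $\partial_e\sigma_j=B_je$. By the symmetry of $D^3u$,
\[
2\tr(\partial_eA\,\partial_eS)=4\sum_jB_je\cdot S_je,\qquad
\tr(\partial_e^2A\,S)=2\sum_jB_je\cdot SB_je+2\sum_j\partial_e^2\sigma_j\cdot S\sigma_j .
\]
The first two sums are exactly those subtracted in \eqref{defM}. The average of the last term is at most $2K\sqrt Q$, and $|D^2_{xx}H|\le C$.
\end{proof}

Semiconcavity estimates for Bellman equations are classical \cite{Kr80}. We need a regularizing version under \eqref{nd}, which we obtain from a maximum principle for matrices.

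\begin{lemma}\label{lem:sc}
There is a constant $c\in[T+1,C]$ such that $S\le m(t)I$, where $m(t)=c/(t+\eta)$.
\end{lemma}

\begin{proof}
Take $c>K+2L^2(T+1)$, to be increased below. Then $m\ge2L^2$. Put $q=|Du|^2-m$ and $N=S+qI$. By \eqref{Seta}, $N$ is negative definite at $t=0$. It is enough to show that it stays so. Otherwise, by periodicity, there are a first time $t_0>0$, a point $x_0$ and a unit vector $e$ such that $N(t_0,x_0)e=0$, and $N\le0$ on $[0,t_0]\times\R^d$.

\step1 We claim that $e\cdot(\cM N)e\ge0$ at $(t_0,x_0)$. At this point $\partial_t(e\cdot Ne)\ge0$ and $D(e\cdot Ne)=0$. For each $a$ and $j$, freeze $\sigma_j$ and $B_j$ at $(t_0,x_0)$. The function
\[
r\mapsto(e+rB_je)\cdot N(t_0,x_0+r\sigma_j)(e+rB_je)
\]
has a maximum at $r=0$, so that
\[
\sigma_j\cdot D^2(e\cdot Ne)\,\sigma_j+4B_je\cdot N_je+2B_je\cdot NB_je\le0 .
\]
Summing over $j$ and averaging over $a$ proves the claim.

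\step2 At $(t_0,x_0)$ we have $Se=\mu e$, with $\mu=-q\in[m/2,m]$. Also $\sigma_j\cdot Dq=2Du\cdot S\sigma_j$ and $-m'=m^2/c$. Hence Step~1, Lemma~\ref{lem:S}, \eqref{Mq} and \eqref{grad} give
\[
0\le-\mu^2\,e\cdot Pe-Q+C\big(1+m+\sqrt Q\big)+\frac{m^2}c
\le-\mu^2\,e\cdot Pe-\frac Q2+C(1+m)+\frac{m^2}c ,
\]
with $C$ independent of $c$. Since $Q\ge\av{|\sigma^\top Se|^2}=\mu^2\,e\cdot\av Ae$, it follows from \eqref{Pnd} that
\[
0\le-\frac\theta{8\Lambda}m^2+C(1+m)+\frac{m^2}c .
\]
As $m\ge c/(T+1)$, this is impossible when $c$ is large enough.
\end{proof}

From now on we set
\[
\kappa=2m,\qquad M=\kappa I-S .
\]
By Lemma~\ref{lem:sc}, $M\ge mI\ge I$. The following inequality is the core of the paper.

\begin{proposition}\label{prop:logdet}
We have $\cL\big(\log\det M-|Du|^2\big)\ge\theta\tr M-C\kappa$.
\end{proposition}

\begin{proof}
\step1 We first dispose of the third derivatives of $u$. By the chain rule,
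\[
\cL\log\det M=\tr(M^{-1}\cL M)+\sum_j\av{\tr(M^{-1}M_jM^{-1}M_j)} .
\]
Put $Z_j=M^{-1/2}M_jM^{-1/2}$, which is symmetric, and $W_j=M^{1/2}B_jM^{-1/2}$. Then
\[
\tr\big(M^{-1}(B_j^\top M_j+M_jB_j)\big)=\tr\big((W_j+W_j^\top)Z_j\big),\qquad
\tr(M^{-1}B_j^\top MB_j)=|W_j|^2 .
\]
Using \eqref{defM} and the identity $|W_j+W_j^\top|^2=2|W_j|^2+2\tr(W_j^2)$, we find
\begin{align*}
\cL\log\det M-\tr(M^{-1}\cM M)
&=\sum_j\av{|Z_j|^2+2\tr\big((W_j+W_j^\top)Z_j\big)+2|W_j|^2}\\
&=\sum_j\av{|Z_j+W_j+W_j^\top|^2-2\tr(W_j^2)} .
\end{align*}
The matrices $W_j$ need not be bounded. However $W_j$ is similar to $B_j$, so $\tr(W_j^2)=\tr(B_j^2)\le|B_j|^2$. Therefore
\begin{equation}\label{step1}
\cL\log\det M\ge\tr(M^{-1}\cM M)-2K^2 .
\end{equation}

\step2 By Lemma~\ref{lem:S} and \eqref{Mq}, and because $\kappa\ge1$,
\[
\cM M\ge SPS+RS+SR^\top-C\big(\kappa+|\kappa'|+\sqrt Q\big)I .
\]
We multiply by $M^{-1}$ and take the trace. Since $S=\kappa I-M$ and $M\ge\frac\kappa2I$, we have
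\[
SM^{-1}S=M-2\kappa I+\kappa^2M^{-1}\ge M-2\kappa I,\qquad
\|SM^{-1}\|=\|\kappa M^{-1}-I\|\le1 .
\]
Moreover $\tr M^{-1}\le2d/\kappa$ and $|\kappa'|\le\kappa^2$. As $P\ge0$, we deduce
\begin{equation}\label{step2}
\tr(M^{-1}\cM M)\ge\tr(PM)-C\kappa-C\sqrt Q .
\end{equation}

\step3 It remains to recover the directions in which $P$ degenerates. We have
\[
\tr(\av AM)=\kappa\tr\av A-\av{\tr(\sigma^\top S\sigma)}\le K^2\kappa+K\sqrt Q .
\]
Since $M\ge0$, \eqref{Pnd} gives $\tr(PM)\ge\theta\tr M-C\kappa-C\sqrt Q$. Combining this with \eqref{step1}, \eqref{step2} and \eqref{grad}, we obtain
\[
\cL\big(\log\det M-|Du|^2\big)\ge\theta\tr M-C\kappa-C\sqrt Q+Q .
\]
We conclude because $Q-C\sqrt Q\ge-C^2/4$ and $\kappa\ge1$.
\end{proof}

\section{Dependence on the diffusion matrix}\label{sec:dep}

In this section $(H^a,\sigma^a,g)$ and $(H^a,\tilde\sigma^a,g)$ satisfy Assumption~\ref{ass}, and $u,\tilde u$ are the corresponding solutions of \eqref{HJB}. We suppose that
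\[
\|A^a(t,x)-\tilde A^a(t,x)\|\le\delta\quad\text{for all }a,t,x,\qquad\text{where }0<\delta\le\tfrac12 .
\]

\begin{theorem}\label{thm:dep}
We have $|u-\tilde u|\le C\delta\log(1/\delta)$ on $[0,T)\times\R^d$. If moreover $D^2g\le KI$, then for every $t<T$ and every unit cube $U$
\[
\int_U\exp\Big(\frac{\theta|u-\tilde u|(t,x)}\delta\Big)dx\le C,
\qquad\text{and}\qquad
|u-\tilde u|\le\frac d\theta\,\delta\log\frac1\delta+C\delta .
\]
\end{theorem}

All three bounds will be derived from the following lemma.

\begin{lemma}\label{lem:exp}
Let $g$ satisfy \eqref{Seta}. For every $t<T$ and every unit cube $U$,
\begin{equation}\label{exp}
D^2u(t,\cdot)\le\frac C{t+\eta}\,I,\qquad
\int_U\exp\Big(\frac{\theta|u-\tilde u|(t,x)}\delta\Big)dx\le C\eta^{-C}.
\end{equation}
\end{lemma}

\begin{proof}
Mollification of $g$ preserves \eqref{Seta}, and both bounds are stable under locally uniform convergence. By Proposition~\ref{prop:approx}, it is thus enough to prove them for regular data, for solutions $u,\tilde u$ of \eqref{rand}, and for an arbitrary $\delta>0$. The first bound is then Lemma~\ref{lem:sc}.

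\step1 For $s\in[0,1]$, consider the matrix $\sigma^a_s=(\sqrt{1-s}\,\sigma^a,\sqrt s\,\tilde\sigma^a)$, obtained by juxtaposing columns. Then $A^a_s=(1-s)A^a+s\tilde A^a$. These data are regular and satisfy Assumption~\ref{ass} with the same constants. Let $u_s$ solve the corresponding equation \eqref{rand}, so that $u_0=u$ and $u_1=\tilde u$. We write $\cL^s$ and $M^s$ for the objects attached to $u_s$. The function $\kappa$ does not depend on $s$.

The nonlinearity is smooth in $s$, and $\cL^s$ is uniformly parabolic with smooth periodic coefficients. By the implicit function theorem in parabolic H\"older spaces, $s\mapsto u_s$ is continuously differentiable, and $w_s=\partial_su_s$ is a classical solution of
\[
\cL^sw_s=\av{\tr\big((\tilde A-A)D^2u_s\big)},\qquad w_s(0,\cdot)=0 .
\]
Each eigenvalue $\xi$ of $D^2u_s$ satisfies $|\xi|\le(\kappa-\xi)+\kappa$. Hence, by \eqref{pm},
\begin{equation}\label{Lw}
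|\cL^sw_s|\le\delta\,(\tr M^s+d\kappa).
\end{equation}

\step2 By Proposition~\ref{prop:logdet}, there is a constant $C_1\le C$ such that the function
\[
\Psi_s=\log\det M^s-|Du_s|^2+L^2+C_1\int_0^t\kappa(r)\,dr
\]
satisfies $\cL^s\Psi_s\ge\theta(\tr M^s+d\kappa)$. It is nonnegative because $M^s\ge I$. By \eqref{Lw} and the maximum principle, $\theta|w_s|\le\delta\Psi_s$. Since $\int_0^t\kappa=2c\log(1+t/\eta)$, this reads
\[
\exp\big(\theta|w_s|/\delta\big)\le C\eta^{-C}\det M^s .
\]
Now $\tilde u-u=\int_0^1w_s\,ds$, so Jensen's inequality yields
\begin{equation}\label{jensen}
\exp\big(\theta|u-\tilde u|/\delta\big)\le C\eta^{-C}\int_0^1\det M^s\,ds .
\end{equation}

\step3 For fixed $t$, the matrix $M^s$ is the Jacobian of $x\mapsto\kappa x-Du_s(t,x)$. This map is injective because $M^s\ge I$, and it sends $U$ into a cube of side $\kappa+2L$. Consequently
\[
\int_U\det M^s\,dx\le(\kappa+2L)^d\le C\eta^{-d}.
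\]
Integrating \eqref{jensen} over $U$ completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:dep}}]
Suppose first that \eqref{Seta} holds, and let $h=|u-\tilde u|(t,x_0)$. Both solutions are $C$-Lipschitz in $x$. Hence $|u-\tilde u|(t,\cdot)\ge h-C\delta$ on the cube $x_0+[0,\delta]^d$, and \eqref{exp} gives $\delta^d\exp(\theta h/\delta-C)\le C\eta^{-C}$. In other words,
\begin{equation}\label{sup}
|u-\tilde u|\le\frac d\theta\,\delta\log\frac1\delta+C\delta\Big(1+\log\frac1\eta\Big).
\end{equation}
When $D^2g\le KI$, we take $\eta=1$ in \eqref{exp} and \eqref{sup}.

For a general $g$, let $g_\delta$ be its mollification at scale $\delta$. Then $|g_\delta-g|\le K\delta$, and $g_\delta$ satisfies \eqref{Seta} with $\eta=\delta$, after $K$ is multiplied by a dimensional constant. Replacing $g$ by $g_\delta$ changes $u$ and $\tilde u$ by at most $K\delta$, and we conclude by \eqref{sup}.
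\end{proof}

\section{The rate of vanishing viscosity}\label{sec:vv}

Let $F\colon[0,T]\times\R^d\times\bS^d\to\R$ be continuous, nondecreasing in the matrix variable, and such that
\begin{equation}\label{F}
-\tr X^-\le F(t,x,X)\le\tr X^+ .
\end{equation}
No convexity is assumed. We consider the problem
\begin{equation}\label{visc}
\partial_tu^\e+G(t,x,Du^\e,D^2u^\e)=\e F(t,x,D^2u^\e),\qquad u^\e(0,\cdot)=g .
\end{equation}
The main example is $F=\tr X$. In that case \eqref{visc} is of the form \eqref{HJB}, with $(\sigma^a,\sqrt\e I)$ in place of $\sigma^a$, and so it has a unique solution.

\begin{theorem}\label{thm:vv}
Let Assumption~\ref{ass} hold and let $0<\e\le\frac12$. Let $u$ be the solution of \eqref{HJB} and let $u^\e$ be any bounded continuous viscosity solution of \eqref{visc}. Then
\[
|u^\e-u|\le C\e\log\frac1\e\qquad\text{on }[0,T)\times\R^d .
\]
If moreover $D^2g\le KI$, then
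\begin{equation}\label{sharp}
-\frac d\theta\,\e\log\frac1\e-C\e\le u^\e-u\le C\e ,
\end{equation}
and for every $t<T$, every unit cube $U$ and every $q\in[1,\infty)$,
\begin{equation}\label{Lq}
\int_U\exp\Big(\frac{\theta|u^\e-u|(t,x)}\e\Big)dx\le C,\qquad
\|(u^\e-u)(t,\cdot)\|_{L^q(U)}\le Cq\,\e .
\end{equation}
\end{theorem}

\begin{proof}
\step1 We bound $u^\e$ from below. Take as controls the pairs $(a,E)$, with $a\in\bA$ and $0\le E\le I$, and set
\[
H^{a,E}=H^a,\qquad\sigma^{a,E}=(\sigma^a,0),\qquad\tilde\sigma^{a,E}=(\sigma^a,\sqrt\e\,E^{1/2}).
\]
Both families satisfy Assumption~\ref{ass}, with $K+\sqrt d$ in place of $K$, and their diffusion matrices differ by at most $\e$. The first one gives the equation \eqref{HJB}. By \eqref{pm}, the second one gives
\[
\partial_t\tilde u+G(t,x,D\tilde u,D^2\tilde u)+\e\tr(D^2\tilde u)^-=0,\qquad\tilde u(0,\cdot)=g .
\]
By \eqref{F}, $u^\e$ is a supersolution of this equation. Thus $u^\e\ge\tilde u$ by Proposition~\ref{prop:comp}, and $\tilde u-u$ is estimated by Theorem~\ref{thm:dep} with $\delta=\e$.

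\step2 We bound $u^\e$ from above. By \eqref{F}, it is a subsolution of
\begin{equation}\label{upper}
\partial_tv+G(t,x,Dv,D^2v)-\e\tr(D^2v)^+=0 ,
\end{equation}
and Proposition~\ref{prop:comp} applies to this equation, by \eqref{pm}. Let $\bar g$ satisfy Assumption~\ref{ass}(iv) and \eqref{Seta}, and let $\bar u$ solve \eqref{HJB} with datum $\bar g$. By Lemma~\ref{lem:exp}, any test function touching $\bar u$ from below at time $t$ has Hessian at most $C_2(t+\eta)^{-1}I$ there, for some $C_2\le C$. Hence
\[
\bar u+\sup|g-\bar g|+dC_2\,\e\log(1+t/\eta)
\]
is a supersolution of \eqref{upper}, and it dominates $g$ at $t=0$. It follows that
\[
u^\e\le u+2\sup|g-\bar g|+dC_2\,\e\log(1+T/\eta).
\]
If $D^2g\le KI$, we choose $\bar g=g$ and $\eta=1$, and get $u^\e\le u+C\e$. In general we choose for $\bar g$ the mollification of $g$ at scale $\eta=\e$, and get $u^\e\le u+C\e\log(1/\e)$.

\step3 The two steps prove the uniform bounds. When $D^2g\le KI$, they also give $|u^\e-u|\le|\tilde u-u|+C\e$. The first bound in \eqref{Lq} then follows from Theorem~\ref{thm:dep}, and the second from the inequality $z^q\le q^qe^z$ for $z\ge0$.
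\end{proof}

\section{Optimality}\label{sec:opt}

In the examples below $T=2$, $F=\tr X$, and $W$ is a standard Brownian motion. The first one shows that the constant $d/\theta$ in \eqref{sharp} cannot be lowered. It is a Hopf--Cole computation of the kind used in \cite{QSTY,CD1}.

\begin{example}
Let $H=\theta|p|^2/2$ and $\sigma=0$. Let $g$ be smooth and constant outside a compact set, with $g(y)\ge-|y|^2/(2\theta)$ everywhere and equality on the unit ball $B$. The Hopf--Lax formula gives $u(1,0)=0$, while
\[
u^\e(1,0)=-\frac{2\e}\theta\log\int_{\R^d}\exp\Big(-\frac{|y|^2}{4\e}-\frac{\theta g(y)}{2\e}\Big)\frac{dy}{(4\pi\e)^{d/2}}
\le-\frac{2\e}\theta\log\frac{|B|}{(4\pi\e)^{d/2}} .
\]
Thus $u^\e(1,0)-u(1,0)\le-\frac d\theta\,\e\log\frac1\e+O(\e)$. By the argument leading to \eqref{sup}, the factor $\theta$ in the exponential in \eqref{Lq} cannot be increased either.
\end{example}

Condition \eqref{nd} cannot be dropped.

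\begin{example}
Let $d=1$, $H=0$, $\sigma=0$ and $g(x)=e^{-|x|}$, which is Lipschitz and semiconcave. Then $u(1,0)-u^\e(1,0)=1-\mathbb E\,e^{-\sqrt{2\e}|W_1|}$ is of exact order $\sqrt\e$.
\end{example}

Finally, the theorem does not extend to Isaacs equations, in which an infimum over a second control appears. This is so even if each Hamiltonian is smooth and uniformly convex.

\begin{example}
Let $d=1$, $g=0$, $\sigma=0$, and take the Hamiltonian
\[
\min_{b=\pm1}\Big\{\frac{p^2}2+b\sin x\Big\}=\frac{p^2}2-|\sin x| .
\]
The function $u$ is the infimum of the nonnegative action $\int(\frac12\dot\gamma^2+|\sin\gamma|)$ over paths with a given endpoint, so $u(1,0)=0$. By the Hopf--Cole and Feynman--Kac formulas,
\[
u^\e(1,0)=-2\e\log\mathbb E\exp\Big(-\frac1{2\e}\int_0^1|\sin Y_s|\,ds\Big),\qquad Y=\sqrt{2\e}\,W .
\]
Consider a time interval of length $\e^{1/3}$. By scaling, with a conditional probability $c_0>0$ independent of $\e$ and of the past, the following happens: throughout the second half of the interval, the increment of $Y$ from the start of the interval has size between $\e^{2/3}$ and $2\e^{2/3}$, and points away from the element of $\pi\mathbb Z$ nearest to the starting position. For small $\e$ we then have $|\sin Y_s|\ge\frac2\pi\e^{2/3}$ on that half, so the interval contributes at least $1/(2\pi)$ to $\frac1{2\e}\int|\sin Y_s|\,ds$. By the Markov property, the expectation is at most $\rho^{\lfloor\e^{-1/3}\rfloor}$, where $\rho=1-c_0(1-e^{-1/(2\pi)})<1$. Hence $u^\e(1,0)-u(1,0)\ge c_1\e^{2/3}$ for some $c_1>0$ and all small $\e$.
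\end{example}

\appendix
\section{Appendix}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:approx}}]
We extend the coefficients to all $t\in\R$ by replacing $t$ with its projection on $[0,T]$.

\step1 We reduce to finitely many controls. The triples $(H^a,\sigma^a,\tilde\sigma^a)$, $a\in\bA$, form a subset of a separable metrizable space, for the topology of locally uniform convergence. Choose $a_1,a_2,\dots$ whose triples are dense in this subset, and put $\bA_k=\{a_1,\dots,a_k\}$ and $\lambda_k=1/k$. The functions $G^a$ are equicontinuous on compact sets, so $G$ is continuous. By Dini's theorem, $\max_{a\in\bA_k}G^a\to G$ locally uniformly, and likewise for $\tilde G$. Note also that $\lambda_k\log|\bA_k|\to0$.

\step2 We make the data periodic. Let $\psi\colon\R\to\R$ be smooth and periodic, with $|\psi'|\le1$ and $\psi(r)=r$ for $|r|\le1$. Set $\Pi_k(x)=(k\psi(x_i/k))_{i\le d}$. This map is periodic and equals the identity on $[-k,k]^d$. Moreover $\|D\Pi_k\|\le1$, and $D^2\Pi_k$ is bounded uniformly in $k$. We replace $x$ by $\Pi_k(x)$ in $H^a,\sigma^a,\tilde\sigma^a$ and $g$, and we call $g_k$ the new initial datum. This preserves Assumption~\ref{ass}(ii)--(iii) and the bound $\|A^a-\tilde A^a\|\le\delta$. It preserves Assumption~\ref{ass}(i), (iv) and \eqref{Seta} after an enlargement of $K$ and $K_r$ which is independent of $k$.

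\step3 We make the data smooth and uniformly elliptic. Let $A^a$ and $\tilde A^a$ now denote the matrices of Step~2. Mollify $H^a$ in $(t,x,p)$, and $\sigma^a,\tilde\sigma^a$ in $(t,x)$, with nonnegative kernels of radius at most $1$. Choose the radius so small that:
\begin{itemize}
\item $H^a$ changes by at most $1/k$ on $\{|p|\le k\}$;
\item $A^a$ and $\tilde A^a$ vary by at most $1/k$, in operator norm, over each translate of the support of the kernel;
\item the matrices built from the mollified $\sigma^a$ and $\tilde\sigma^a$ are within $1/k$ of $A^a$ and $\tilde A^a$.
\end{itemize}
Then append the columns $\sqrt{2/k}\,I$ to the mollified $\sigma^a$ and $\tilde\sigma^a$. This defines $H^a_k,\sigma^a_k,\tilde\sigma^a_k$. We have $A_k^a\ge\frac2kI$, $D^2_{pp}H_k^a\ge0$, and
\[
D^2_{pp}H^a_k\ge\theta I-\Lambda\Big(A^a+\frac1kI\Big),\qquad A^a_k\ge A^a+\frac1kI .
\]
The same holds for the second family. So the data are regular and satisfy Assumption~\ref{ass}(iii) with the same $\theta$ and $\Lambda$. The remaining parts of (i), as well as (ii), follow from the construction.

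\step4 We pass to the limit. Let $u_k$ solve \eqref{rand} for the first family. The nonlinearities of these equations converge to $G$ locally uniformly. The functions $g_k$ are bounded in $C^2$ uniformly in $k$, so the maximum principle gives $|u_k-g_k|\le C_gt$, with $C_g$ independent of $k$. By Lemma~\ref{lem:grad}, the $u_k$ are uniformly Lipschitz in $x$. Their upper and lower half-relaxed limits are therefore bounded, Lipschitz in $x$, and equal to $g$ at $t=0$. By stability \cite[Section~6]{CIL}, they are a subsolution and a supersolution of \eqref{HJB}. By Proposition~\ref{prop:comp} they coincide. Their common value is the solution $u$, and $u_k\to u$ locally uniformly on $[0,T)\times\R^d$. The second family is treated in the same way.
\end{proof}

\end{document}
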